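\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title{Cross and synchronization maps in the presence of dynamical noise
for all driver states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When one dynamical system drives another, the cross map sends delay vectors
of the responder to delay vectors of the driver. Amig\'o, Dale, King and
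Lehnertz extended this map to noisy drivers, for generic systems and generic
driver states. We remove the restriction on the states. Under an explicit
condition on the coupling, $D\geq 2n+1$ scalar observations of the responder
embed the whole $n$-dimensional joint state space for almost every noise
sequence. For every smooth driver and observation function that are nowhere
flat, the couplings that violate the condition form a closed set of infinite
codimension. No assumption on periodic orbits is needed. The exceptional
noise sequences have Hausdorff codimension at least $D-2n$, and both this
bound and the number $2n+1$ are optimal. For noise with bounded densities,
the Lipschitz constant of the cross map has a polynomial tail. As a
consequence, generalized synchronization with a noisy driver is equivalent to
the invertibility of the cross map. Finally, for small scalar noise we
construct a cross map of period $K$ that does not use the noise values. To
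leading order, its mean squared error is at most a constant times the noise
variance divided by $K$.
\end{abstract}

\tableofcontents

\begin{quotation}
{\bf Several methods for detecting coupling and synchronization rely on the
fact that the signal of a driven system determines the state of its driver.
This is a theorem for typical deterministic systems. Here we prove it for
drivers with dynamical noise, and for all their states at once. The noise
actually helps. Each new noise value acts as a fresh measurement of the
state, and so does the work that the classical theorems assign to a
perturbation of the system. The systems for which reconstruction fails become
so rare that a typical family, with any finite number of parameters, contains
none of them.}
\end{quotation}

\section{Introduction}

A responder $Y$ is in \textit{generalized synchronization} with a driver $X$
if its state is a continuous function of the state of $X$ \cite{Rulkov}. This
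function is the \textit{synchronization map}. In time series analysis both
systems are known through delay vectors, and the basic object is the
\textit{cross map}, which goes from the delay vectors of $Y$ to those of $X$.
Without noise, it exists for generic systems by the embedding theorems of
Takens \cite{Takens} and Stark \cite{Stark99}. It underlies convergent cross
mapping \cite{Sugihara}, and it is invertible exactly when the systems are
synchronized.

Amig\'o et al.\ \cite{ADKL} carried both maps over to drivers with dynamical
noise, as families indexed by the noise. They apply the stochastic embedding
theorem of Stark et al.\ \cite{Stark03} to the responder, with the driver
orbit as the forcing. This embeds a slice $\{x\}\times\M_Y$ of the joint
state space, for a fixed generic driver state $x$. It does not exclude that
two slices have intersecting images. Thus it leaves open whether a delay
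vector of the responder determines $x$, even when the noise is known.

Other embedding results do not settle this question. The theorem of
\cite{Stark03} needs generic dynamics and a generic observation function on
the whole state space, while a skew product observed through one factor is
not generic. Muldoon et al.\ \cite{Muldoon} require multivariate signals. In
control theory, Ammar and Vivalda \cite{Ammar} proved generic observability
when there are more outputs than inputs, which excludes a scalar signal.
Observability from typical inputs was studied by Sontag \cite{Sontag79} for
polynomial systems and by Levin and Narendra \cite{Levin} for generic ones.
The probabilistic Takens theorem of Bara\'nski et al.\ \cite{BGS} concerns
deterministic maps and perturbed observation functions. Recent work
reconstructs probability measures \cite{BOMY} or conditional moments
\cite{Ohkubo} in place of states.

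The objective of this paper is a cross map on the whole joint state space.
Our main tool is a condition on the Taylor series of one observation with
respect to one noise value, which we call \textit{separation}. It implies an
almost sure embedding with the optimal number of delays
(Theorems~\ref{ThmFull} and~\ref{ThmSharp}). It fails only in infinite
codimension, even when the driver and the observation function are fixed in
advance (Theorem~\ref{ThmCodim}). For a single smooth noisy system, the same
argument replaces the residual set of \cite{Stark03} by an explicit open set
whose complement has infinite codimension.

Several ideas in the proofs are borrowed. That each random experiment lowers
by one the dimension of the set of unresolved pairs is the principle behind
Sontag's theorem on $2r+1$ experiments \cite{Sontag02} and the finite witness
theorem \cite{Amir}, both of which concern analytic functions. Polynomial
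perturbations are used as in Sauer et al.\ \cite{SYC}. Exceptional sets of
infinite codimension come from singularity theory \cite{Tougeron}. Fitting an
orbit by constrained least squares is a standard method of noise reduction
\cite{Farmer}.

Section~\ref{sec2} recalls the noiseless scenario. Section~\ref{sec3}
introduces separation and proves an embedding theorem for general noisy
systems. Section~\ref{sec4} applies it to coupled systems and shows that it
is sharp. The cross and synchronization maps are the subject of
Section~\ref{sec5}, which also treats unknown noise. Section~\ref{sec6} works
out an example, and Section~\ref{sec7} summarizes the results and their
limits.

\section{The noiseless scenario}\label{sec2}

Smooth means $C^\infty$. A smooth map on a cube is one that extends smoothly
to a neighborhood of the cube. The state spaces $\M_X$ and $\M_Y$ are compact
Riemannian manifolds without boundary, of dimensions $n_X,n_Y\geq1$. A
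\textit{coupling} is a smooth map $g:\M_X\times\M_Y\to\M_Y$ such that every
$g(x,\cdot)$ is a diffeomorphism. Given a diffeomorphism $f$ of $\M_X$, the
noiseless dynamic is $x_{t+1}=f(x_t)$, $y_{t+1}=g(x_t,y_t)$. Smooth real
functions $\varphi_X$ on $\M_X$ and $\varphi_Y$ on $\M_Y$ give the delay
vectors
\begin{equation}\label{delay}
\mathbf{x}_t=(\varphi_X(x_t),\dots,\varphi_X(x_{t+d-1})),\qquad
\mathbf{y}_t=(\varphi_Y(y_t),\dots,\varphi_Y(y_{t+D-1})).
\end{equation}

\begin{theorem}[Takens \cite{Takens}, Stark \cite{Stark99}]\label{ThmTS}
Let $d\geq2n_X+1$ and $D\geq2(n_X+n_Y)+1$. For generic $f$, $g$, $\varphi_X$
and $\varphi_Y$, the maps $E^X:x_0\mapsto\mathbf{x}_0$ and
$E:(x_0,y_0)\mapsto\mathbf{y}_0$ are embeddings.
\end{theorem}

Write $\Pi_X$ and $\Pi_Y$ for the projections of $\M_X\times\M_Y$. The cross
map is $\Phi=E^X\circ\Pi_X\circ E^{-1}$. To extend it to noisy drivers, we
must therefore embed the whole product $\M_X\times\M_Y$.

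\section{Dynamical noise as stochastic forcing}\label{sec3}

In this section $\M$ is any compact Riemannian manifold without boundary, of
dimension $n\geq1$. The noise takes values in $\Omega=[-1,1]^p$, $p\geq1$. A
\textit{noisy system} is a smooth family $(T_a)_{a\in\Omega}$ of
diffeomorphisms of $\M$. A noise sequence
$\omega\in\Omega^{\mathbb Z}$ produces the orbits
$z_{t+1}=T_{\omega_t}(z_t)$. We recall the known result for comparison.

\begin{theorem}[Stark et al.\ \cite{Stark03}]\label{ThmSBDH}
Let $d\geq2n+1$. For a residual set of pairs $(T,\varphi)$, the map
$z_0\mapsto(\varphi(z_0),\dots,\varphi(z_{d-1}))$ is an embedding for an open
dense set of sequences $\omega$.
\end{theorem}

Stark et al.\ also obtain a set of full measure when the noise is absolutely
continuous. We use the following two classes of noise. Neither requires
independence or stationarity.

\begin{definition}
The noise is \emph{diffuse} if, for all $s\leq t$, the conditional law of
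$\omega_t$ given $\omega_s,\dots,\omega_{t-1}$ has a version that vanishes on
all Borel sets of Hausdorff dimension at most $p-1$. It has \emph{bounded
densities} if each block of $N$ consecutive values has a Lebesgue density
bounded by a constant that depends only on $N$.
\end{definition}

Noise with bounded densities is diffuse. So is scalar i.i.d.\ noise with the
middle-thirds Cantor distribution.

\subsection{Separation}

The \textit{order} $\ord F$ of a smooth real function $F$ at a point is the
lowest degree that occurs in its Taylor series there. It is $\infty$ if the
series is zero. Orders add under multiplication. A smooth map is
\textit{nowhere flat} if at every point some partial derivative of order at
least one is nonzero. Morse functions are nowhere flat, and so are
nonconstant analytic maps on connected manifolds. We call the noisy system
$T$ nowhere flat if $a\mapsto T_a(z)$ is nowhere flat for every $z$.

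Let $\Pa$ be the disjoint union of the manifold of pairs $(z,z')$ with
$z\neq z'$ and the manifold of unit tangent vectors $(z,v)$. Their dimensions
are $2n$ and $2n-1$. For a smooth map $R:\M\to\R^N$ put
\[
\Delta R(z,z')=R(z)-R(z'),\qquad \Delta R(z,v)=DR(z)v,\qquad
\lo(R)=\inf_{z\neq z'}\frac{|R(z)-R(z')|}{\dist(z,z')}.
\]
Then $R$ is an embedding if and only if $\Delta R$ has no zero in $\Pa$, and
if and only if $\lo(R)>0$. Embeddings form an open set in the $C^1$ topology.

\begin{definition}\label{DefSep}
A smooth family of functions $\psi_a:\M\to\R$, $a\in\Omega$, is
\emph{separating} if, for every $q\in\Pa$, the function
$a\mapsto\Delta\psi_a(q)$ has finite order at every point of $\Omega$.
\end{definition}

For analytic families this says only that none of these functions vanishes
identically.

\begin{lemma}\label{LemJet}
The family $\psi$ is separating if and only if there is $k$ such that
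$J_a=(\partial_a^\alpha\psi_a)_{|\alpha|\leq k}$ is an embedding of $\M$ for
every $a\in\Omega$. In that case $\inf_a\lo(J_a)>0$, and all families
$C^{k+1}$-close to $\psi$ are separating. The same holds uniformly if $\psi$
depends smoothly on a further parameter in a compact cube.
\end{lemma}

\begin{proof}
If all $J_a$ are embeddings, the orders in Definition~\ref{DefSep} are at most
$k$. Conversely, let $\psi$ be separating. The unit tangent vectors and the
parameters range over compact sets, so for some $k$ all $J_a$ are immersions.
They are then injective on all balls of a common radius $r>0$. The pairs at
distance at least $r$ form a compact set, so a larger $k$ separates them too.
The other claims follow from compactness and the openness of embeddings.
\end{proof}

\subsection{An embedding theorem}

For a word $w=(w_0,\dots,w_{N-1})\in\Omega^N$ define the \textit{record map}
\[
R_w(z_0)=(\psi_{w_0}(z_0),\dots,\psi_{w_{N-1}}(z_{N-1})),\qquad
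z_{t+1}=T_{w_t}(z_t).
\]
We need Sard's theorem in the following form
\cite[Theorem 3.4.3]{Federer}: the critical values of a $C^\infty$ map from a
second countable manifold to $\R^p$ form a set of Hausdorff dimension at most
$p-1$. Below, $c$ and $C$ are positive constants whose values may change.

\begin{theorem}\label{ThmRecord}
Let $T$ be any noisy system and let $\psi$ be separating.
\begin{enumerate}
\item[(a)] For every $N\geq1$ and every nonempty set $\mathcal S\subset\Pa$,
\[
\dim_H\{w\in\Omega^N:\Delta R_w\text{ has a zero in }\mathcal S\}
\leq\dim_H\mathcal S+(p-1)N.
\]
\item[(b)] If $N\geq2n+1$ and $w$ is a block of diffuse noise, then $R_w$ is
almost surely an embedding.
\item[(c)] If $N\geq2n+1$ and the noise has bounded densities, there are
$C,\gamma>0$ such that
$\mathbb P(\lo(R_w)<\varepsilon)\leq C\varepsilon^\gamma$ for all
$\varepsilon>0$.
\end{enumerate}
\end{theorem}

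\begin{proof}
Let $F_t(q,w)$, $0\leq t<N$, be the components of $\Delta R_w(q)$. The
function $F_t$ does not depend on $w_s$ for $s>t$. Since the $T_a$ are
diffeomorphisms, $F_t$ is a positive multiple of $\Delta\psi_{w_t}(q_t)$,
where the factor and the point $q_t\in\Pa$ depend only on
$q,w_0,\dots,w_{t-1}$. Hence $F_t$ has finite order in $w_t$. At each zero of
$F_t$ there are therefore a multi-index $\alpha$ and an index $i\leq p$ with
\begin{equation}\label{regular}
\partial^\alpha F_t=0,\qquad \partial_i\partial^\alpha F_t\neq0,
\end{equation}
the derivatives being taken in $w_t$.

(a) Fix a choice $(\alpha_t,i_t)$ for each $t$; there are countably many
such choices. Where (\ref{regular}) holds for all $t$, the Jacobian of the
$N$ functions $\partial^{\alpha_t}F_t$ with respect to the $N$ coordinates
$w_t^{(i_t)}$ is triangular and invertible. On their common zero set, these
coordinates are locally smooth functions of $q$ and of the other $(p-1)N$
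coordinates. So the set in (a) is covered by countably many Lipschitz images
of subsets of $\mathcal S\times\R^{(p-1)N}$.

(b) Fix versions of the conditional laws as in the definition of diffuse
noise. We prove the following claim by downward induction on $t$. For every
$w_0,\dots,w_{t-1}$ and every submanifold $W\subset\Pa$ with $\dim W<N-t$,
the conditional probability that $F_t,\dots,F_{N-1}$ have a common zero in
$W$ is zero. This event is $\sigma$-compact, hence measurable. A manifold of
negative dimension is empty, so the claim holds for $t=N$.

Let $t<N$. By (\ref{regular}), the zeros of $F_t$ in
$W\times\operatorname{int}\Omega$ lie in countably many hypersurfaces $Z_j$.
The critical values of the projections $Z_j\to\R^p$, together with
$\partial\Omega$, form a set of dimension at most $p-1$. Almost surely $w_t$
avoids this set. The zeros of $F_t(\cdot,w)$ in $W$ then lie in countably
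many submanifolds of dimension $\dim W-1$, namely the fibers of the $Z_j$
over $w_t$. Apply the claim for $t+1$ to each fiber and integrate over $w_t$.
This proves the claim. Its case $t=0$, applied to the two parts of $\Pa$,
is~(b).

(c) We first compactify the space of pairs. In finitely many charts, write
the close pairs as $z'=z+rv$, with $z$ in a closed ball, $|v|=1$ and
$0<r\leq r_0$. For these pairs put $G_t=F_t/r$. By the integral form of the
mean value theorem, $G_t$ extends smoothly to $r=0$. The remaining pairs lie
in a compact set off the diagonal, where we put $G_t=F_t$. Let $\mathcal C$
be the disjoint union of these compact pieces. For $0<\eta<1$ it has an
$\eta$-net with at most $C\eta^{-2n}$ points. With $k$ from
Lemma~\ref{LemJet}, the following hold.
\begin{enumerate}
\item[(i)] The $w$-derivatives of $G_t$ up to order $k+1$ are bounded and
uniformly Lipschitz in $q\in\mathcal C$.
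\item[(ii)] $\max_{|\alpha|\leq k}|\partial^\alpha G_t|\geq c$ everywhere,
with derivatives in $w_t$. This follows from Lemma~\ref{LemJet} and
$\dist(z_t,z_t')\geq c\dist(z_0,z_0')$.
\item[(iii)] If $\lo(R_w)<\varepsilon$, then some $q\in\mathcal C$ satisfies
$|G_t(q,w)|\leq\delta_0:=C\varepsilon$ for all $t$.
\end{enumerate}
Let $I$ be the number of pairs $(t,\alpha)$ with $|\alpha|\leq k$. Put
$L=2N+1$ and $\delta_j=\delta_{j-1}^{1/L}$ for $1\leq j\leq I+1$. We may
assume that $\varepsilon$, and hence $\delta_{I+1}$, is small.

Take $w$ and $q$ as in (iii). One of the $I+1$ intervals
$(\delta_{j-1},\delta_j)$ contains none of the $I$ numbers
$|\partial^\alpha G_t(q,w)|$. With $\delta=\delta_j$, each of these numbers
is at most $\delta^L$ or at least $\delta$. For each $t$, the first
alternative holds for $\alpha=0$, and by (ii) the second holds for some
$\alpha$. So there are $\alpha_t$ and $i_t$ such that the first holds for
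$\partial^{\alpha_t}G_t$ and the second for
$\partial_{i_t}\partial^{\alpha_t}G_t$. By (i), a point $q^*$ of a fixed
$\delta^L$-net satisfies
\begin{equation}\label{gap}
|\partial^{\alpha_t}G_t(q^*,w)|\leq C\delta^L,\qquad
|\partial_{i_t}\partial^{\alpha_t}G_t(q^*,w)|\geq\delta/2\qquad(0\leq t<N).
\end{equation}

Now fix $j$, $q^*$ and the indices, and vary only $w_t^{(i_t)}$. Divide
$[-1,1]$ into at most $C/\delta$ intervals on which
$\partial_{i_t}\partial^{\alpha_t}G_t$ varies by at most $\delta/4$. In each
interval the $t$th condition in (\ref{gap}) holds on a set of length at most
$C\delta^{L-1}$. The total length is at most $C\delta^{L-2}$. Integrating
over $w_{N-1},\dots,w_0$, in this order, shows that (\ref{gap}) defines a set
of volume at most $C\delta^{(L-2)N}$. The sum over the net is at most
\[
C\delta^{(L-2)N-2nL}=C\delta^{L(N-2n)-2N}\leq C\delta\leq C\delta_{I+1}.
\]
There are boundedly many choices of $j$ and of the indices. This proves (c)
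with $\gamma=L^{-(I+1)}$.
\end{proof}

\subsection{Abundance of separating families}

The next lemma shows that one polynomial perturbation produces separation
for all values of an external parameter at once. The outer function $\chi$
is not perturbed and may have critical points.

\begin{lemma}\label{LemProbe}
Let $\M\subset\R^e$ be embedded and let $T$ be a nowhere flat noisy system.
Let $U\subset\R^r$ be open, let $\chi:U\to\R$ be nowhere flat, and let
$u_\lambda:\M\to U$, $\lambda\in[0,1]^l$, be a smooth family. There is a
degree such that, for Lebesgue almost every sufficiently small polynomial map
$P:\R^e\to\R^r$ of at most that degree, the family
\[
\psi_a=\chi\circ(u_\lambda+P)\circ T_a
\]
is separating for every $\lambda\in[0,1]^l$.
\end{lemma}

\begin{proof}
By compactness there is $\kappa$ such that each map $a\mapsto T_a(z)$ has, at
each point, a nonzero derivative of order between $1$ and $\kappa$. Put
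$m=l+2n+p+1$. Let $P$ range over a small open ball $\mathcal B$ in the space
of polynomial maps of degree at most $(\kappa+1)m$. Call $(\lambda,q,a_*,P)$
\textit{bad} if $a\mapsto\Delta\psi_a(q)$ has infinite order at $a_*$.

Let $z$ be the first point of $q$, and put $\zeta(a)=T_a(z)$. Consider the
countable list of functions
\begin{equation}\label{list}
a\mapsto\Delta\psi_a(q),\qquad
a\mapsto(\partial^\beta\chi)\bigl((u_\lambda+P)(\zeta(a))\bigr),
\quad|\beta|\geq1.
\end{equation}
We claim that at each bad point some function $\Xi$ in this list has infinite
order at $a_*$, while its derivatives along $m$ suitable variations of $P$
have finite, pairwise distinct orders at $a_*$.

The claim implies the lemma. Indeed, power series of distinct finite orders
are linearly independent. Hence there are $m$ Taylor coefficients of $\Xi$ at
$a_*$ which, as functions of $(\lambda,q,a_*,P)$, vanish at the bad point and
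have independent differentials there. There are countably many choices of
$\Xi$ and of the coefficients. So the bad points lie in countably many
submanifolds of codimension $m$. These have dimension less than
$\dim\mathcal B$, and their projections to $\mathcal B$ are null sets.

To prove the claim, put $b_j=(\partial_j\chi)\circ(u_\lambda+P)$. Varying the
$j$th component of $P$ in the direction of a scalar polynomial $Q$ varies
$\chi\circ(u_\lambda+P)$ by $Qb_j$. Choose an affine function $\ell$ on
$\R^e$ with $\ell(\zeta(a_*))=0$ and $1\leq\ord(\ell\circ\zeta)\leq\kappa$.
This only requires its linear part to avoid a proper subspace. There are
three cases.

\textit{Case 1: all $b_j\circ\zeta$ have infinite order.} Since $\chi$ is
nowhere flat, some function of the second kind in (\ref{list}) has finite
order. Take one whose multi-index $\beta'$ has minimal length, and call it
$\Xi'$. Then $|\beta'|\geq2$. Write
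$\partial^{\beta'}=\partial_j\partial^\beta$, and let $\Xi$ be the function
with multi-index $\beta$. It has infinite order. The choices $Q=\ell^i$,
$0\leq i<m$, in the $j$th component vary $\Xi$ by $(\ell\circ\zeta)^i\,\Xi'$.
These functions have distinct finite orders.

In the other two cases we take $\Xi(a)=\Delta\psi_a(q)$.

\textit{Case 2: $q=(z,z')$ and some $b_j\circ\zeta$ has finite order.} Put
$\zeta'(a)=T_a(z')$. Let $\nu$ be the least order among all $b_j\circ\zeta$
and $b_j\circ\zeta'$. Exchanging $z$ and $z'$ only changes the sign of $\Xi$,
so we may assume $\nu=\ord(b_j\circ\zeta)$, with $\ell$ chosen accordingly.
Since $\zeta(a_*)\neq\zeta'(a_*)$, there is an affine function $\ell_1$ equal
to $1$ at $\zeta(a_*)$ and to $0$ at $\zeta'(a_*)$. The choice
$Q=\ell^i\ell_1^{\kappa m}$, $0\leq i<m$, varies $\Xi$ by
\[
(Qb_j)\circ\zeta-(Qb_j)\circ\zeta'.
\]
The first term has order $i\ord(\ell\circ\zeta)+\nu<\kappa m+\nu$. The second
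has order at least $\kappa m+\nu$. So the $m$ orders are finite and distinct.

\textit{Case 3: $q=(z,v)$ and some $b_j\circ\zeta$ has finite order.} Put
$V(a)=DT_a(z)v\neq0$, and choose $\ell$ so that also $d\ell(V(a_*))\neq0$.
The choice $Q=\ell^{i+1}$, $0\leq i\leq m$, varies $\Xi$ by
\[
(\ell\circ\zeta)^i\bigl((i+1)A+B\bigr),\qquad
A=d\ell(V)\,(b_j\circ\zeta),\quad B=(\ell\circ\zeta)\,db_j(V).
\]
Here $A$ has finite order. Let $\nu=\min(\ord A,\ord B)$. The homogeneous
part of degree $\nu$ of $(i+1)A+B$ vanishes for at most one $i$. The other
values of $i$, at least $m$ in number, give the distinct orders
$i\ord(\ell\circ\zeta)+\nu$.
\end{proof}

\section{Coupled dynamics and noise}\label{sec4}

From now on the driver is a noisy system $(f_a)_{a\in\Omega}$ on $\M_X$, and
\begin{equation}\label{coupled}
x_{t+1}=f_{\omega_t}(x_t),\qquad y_{t+1}=g(x_t,y_t).
\end{equation}
We put $\M=\M_X\times\M_Y$, $n=n_X+n_Y$, $z=(x,y)$ and
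$T_a(x,y)=(f_a(x),g(x,y))$. Amig\'o et al.\ \cite[Section 4]{ADKL} assume that
$a\mapsto f_a(x)$ is an embedding for each $x$. We only need it to be nowhere
flat.

\subsection{Separating couplings}

\begin{definition}
The coupling $g$ is \emph{separating}, for given $f$ and $\varphi_Y$, if the
family
\[
\Psi_a(x,y)=\varphi_Y\bigl(g(f_a(x),y)\bigr)
\]
is separating on $\M$. The function $\varphi_X$ is \emph{separating} if the
family $\varphi_X\circ f_a$ is separating on $\M_X$.
\end{definition}

We say that a set of smooth maps has \textit{infinite codimension} if, for
every $l\geq0$, the smooth families over $[0,1]^l$ that avoid it form an open
dense set in the $C^\infty$ topology. The case $l=0$ says that the set is
closed and nowhere dense.

\begin{theorem}\label{ThmCodim}
Fix $f$ and $\varphi_Y$.
\begin{enumerate}
\item[(a)] If $f$ and $\varphi_Y$ are nowhere flat, the couplings that are not
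separating have infinite codimension. Otherwise no coupling is separating.
\item[(b)] If $f$ is nowhere flat, the functions $\varphi_X$ that are not
separating have infinite codimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Openness follows from Lemma~\ref{LemJet}. Density in (b) is
Lemma~\ref{LemProbe} with $\chi$ the identity of $\R$.

For density in (a), embed $\M_Y$ in some $\R^r$, and let $\rho:U\to\M_Y$ be
the retraction of a tubular neighborhood. Since $\rho$ is a submersion,
$\chi=\varphi_Y\circ\rho$ is nowhere flat. Given a family of couplings
$g_\lambda$, apply Lemma~\ref{LemProbe} with $u_\lambda=g_\lambda$ and the
noisy system $(x,y)\mapsto(f_a(x),y)$. For small $P$ the maps
$\rho\circ(g_\lambda+P)$ are couplings, because diffeomorphisms form an open
set. They tend to $g_\lambda$ as $P\to0$. For almost every small $P$ they are
all separating.

Finally, suppose that $a\mapsto f_a(x)$ is flat at $a_*$. Choose $y$ such
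that $g(f_{a_*}(x),y)$ is a maximum point of $\varphi_Y$, and a unit vector
$v$ tangent to $\M_Y$ at $y$. The function $a\mapsto D\Psi_a(x,y)(0,v)$
vanishes at $a_*$, and by the chain rule so do all its derivatives. If
instead $\varphi_Y$ is flat at $y_*$, take any $x$ and $a_*$, and choose $y$
with $g(f_{a_*}(x),y)=y_*$. The same conclusion holds.
\end{proof}

\subsection{Embedding of the full state space}

Under (\ref{coupled}), the vector $\mathbf y_0$ in (\ref{delay}) depends on
$z_0$ and on $w=(\omega_0,\dots,\omega_{D-3})$. Write
$\mathbf y_0=E_w(z_0)$. Likewise, write $\mathbf x_0=E^X_w(x_0)$ with
$w=(\omega_0,\dots,\omega_{d-2})$. The following is our main result.

\begin{theorem}\label{ThmFull}
Let $g$ be separating and $D\geq2n+1$.
\begin{enumerate}
\item[(a)] The map $E_w:\M_X\times\M_Y\to\R^D$ is an embedding for all
$w\in\Omega^{D-2}$ outside a compact set of Hausdorff dimension at most
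$p(D-2)-(D-2n)$.
\item[(b)] For diffuse noise, $E_w$ is almost surely an embedding.
\item[(c)] For noise with bounded densities, there are $C,\gamma>0$ such that
$\mathbb P(\lo(E_w)<\varepsilon)\leq C\varepsilon^\gamma$ for all
$\varepsilon>0$.
\end{enumerate}
If $\varphi_X$ is separating and $d\geq2n_X+1$, the same holds for $E^X_w$,
with the bound $p(d-1)-(d-2n_X)$ in (a).
\end{theorem}

\begin{proof}
The map $\Theta(x,y)=(x,g(x,y))$ is a diffeomorphism of $\M$. Hence
\begin{equation}\label{psi}
\psi_a=\Psi_a\circ\Theta
\end{equation}
is separating, and along orbits $\psi_{\omega_t}(z_t)=\varphi_Y(y_{t+2})$.
The first two entries of $E_w$ do not depend on $w$, so we start the record
two steps earlier. For $a,a'\in\Omega$, the record map of length $D$ satisfies
\begin{equation}\label{shift}
R_{(a,a',w)}=E_w\circ T_{a'}\circ T_a.
\end{equation}
Let $B$ be the set of $w$ for which $E_w$ is not an embedding. It is compact.
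By (\ref{shift}), the corresponding set for the record map is
$\Omega^2\times B$. Theorem~\ref{ThmRecord}(a) with $\mathcal S=\Pa$ gives
$2p+\dim_HB\leq2n+(p-1)D$ when $B$ is nonempty, which is (a). The maps
$T_{a'}\circ T_a$ are uniformly bi-Lipschitz. So (b) and (c) follow from
Theorem~\ref{ThmRecord}, applied to the block
$(\omega_{-2},\dots,\omega_{D-3})$. For the driver, use
$\psi_a=\varphi_X\circ f_a$ and $R_{(a,w)}=E^X_w\circ f_a$.
\end{proof}

For scalar noise the exceptional words have dimension at most $2n-2$, however
large $D$ is. The statement on $E^X_w$, together with
Theorem~\ref{ThmCodim}(b), is the announced strengthening of
Theorem~\ref{ThmSBDH}.

\subsection{Optimality}

The bounds in Theorem~\ref{ThmFull} cannot be improved for any admissible
driver and observation function. This is so even if one only wants to recover
the driver state.

\begin{theorem}\label{ThmSharp}
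Let $f$ and $\varphi_Y$ be nowhere flat and let $D\geq3$. For all couplings in
some nonempty $C^1$-open set, the set
\[
\{w\in\Omega^{D-2}:E_w(x,y)=E_w(x',y')\text{ for some }x\neq x'
\text{ and some }y,y'\}
\]
contains a submanifold of codimension $\max(D-2n,0)$.
\end{theorem}

\begin{proof}
A nowhere flat map is not constant on any open set. Starting from any
$x_0\neq x_0'$, we can therefore choose
$w_0,\dots,w_{D-3}\in\operatorname{int}\Omega$ one after another so that the
points $x_t,x_t'$, $0\leq t\leq D-2$, are all distinct, and
$D_af_a(x_t)\neq0$ at $a=w_t$ for $t\leq D-3$. Each requirement excludes only
a closed nowhere dense set of values.

Let $y^\circ$ be a regular point of $\varphi_Y$. Let $\tau^s$ be the flow of
a vector field on $\M_Y$ along which $\varphi_Y$ has derivative $1$ near
$y^\circ$. Put $z_t=(x_t,y^\circ)$, $z_t'=(x_t',y^\circ)$ and
\[
g(x,y)=\tau^{\Gamma(x,y)}(y),
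\]
where $\Gamma$ is a $C^1$-small smooth function that vanishes at $z_t$ and
$z_t'$ for $t\leq D-2$. Then $g$ is a coupling, and $(z_t)$ and $(z_t')$ are
orbits. Near these points $\varphi_Y\circ g=\varphi_Y+\Gamma$. Using bump
functions, we can prescribe the covectors $d\Gamma(z_t)$ and $d\Gamma(z_t')$
independently in a neighborhood of zero.

The map $F(z,z',w)=E_w(z)-E_w(z')$ vanishes at $(z_0,z_0',w)$. Consider its
Jacobian there with respect to $(z,z')$. Row $0$ is nonzero. For $t\geq1$,
row $t$ is
\[
\Bigl((d\varphi_Y+d\Gamma)(z_{t-1})\frac{\partial z_{t-1}}{\partial z_0},\;
-(d\varphi_Y+d\Gamma)(z_{t-1}')\frac{\partial z'_{t-1}}{\partial z_0'}\Bigr).
\]
The two matrices are invertible and depend only on the covectors at times
before $t-1$. So row $t$ fills an open subset of $\R^{2n}$ as the covectors
at time $t-1$ vary. For $t\geq2$, the derivative
$\partial F_t/\partial w_{t-2}$ is a nonzero linear function of the same
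covectors. We can thus choose the covectors successively so that the first
$\min(D,2n)$ rows are independent and
$\partial F_t/\partial w_{t-2}\neq0$ for all $t\geq2$.

Since $F_t$ does not depend on $w_s$ for $s>t-2$, the full Jacobian of $F$
has rank $D$. Near our point, $F^{-1}(0)$ is then a manifold of dimension
$2n+p(D-2)-D$. Its projection to the $w$-space is a submersion if $D\leq2n$,
because the $(z,z')$-Jacobian is surjective. It is an immersion if $D\geq2n$,
because that Jacobian is injective. This gives the required submanifold. By
the implicit function theorem, the zero and the rank conditions persist under
$C^1$-small changes of $g$.
\end{proof}

This open set contains separating couplings, by Theorem~\ref{ThmCodim}. So
$2n$ delays can fail on an open set of noise words, and the codimension
$D-2n$ is attained. In particular, for no $D$ can ``almost surely'' in
Theorem~\ref{ThmFull} be replaced by ``for every noise sequence''.

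\section{The noisy scenario}\label{sec5}

For a given sequence $\omega$, let $E_t$ and $E^X_t$ be the delay maps built
from the noise values that start at time $t$. Thus $\mathbf y_t=E_t(z_t)$ and
$\mathbf x_t=E^X_t(x_t)$.

\subsection{State reconstruction}

\begin{condition}\label{Cond}
The coupling $g$ and the function $\varphi_X$ are separating, the noise is
diffuse, $d\geq2n_X+1$ and $D\geq2n+1$.
\end{condition}

Under Condition~\ref{Cond}, Theorem~\ref{ThmFull} shows that almost surely
$E_t$ and $E^X_t$ are embeddings for all $t\in\mathbb Z$. The reconstructed
spaces $\mathcal N_{X,t}=E^X_t(\M_X)$ and $\mathcal N_{Y,t}=E_t(\M)$ are then
copies of $\M_X$ and $\M_X\times\M_Y$, as in the noiseless scenario.

Fewer delays suffice on a random attractor or along a single orbit. The next
result is a counterpart of the theorems of \cite{SYC} and \cite{BGS}. The
system need not be perturbed to suit the attractor or the orbit.

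\begin{proposition}\label{PropFewer}
Let $g$ be separating, let $D\geq2$, and let the noise be i.i.d.\ with a
density.
\begin{enumerate}
\item[(a)] Let $A_t\subset\M$, $t\in\mathbb Z$, be random compact sets such
that $A_t$ is measurable with respect to $(\omega_s)_{s<t}$ and
$A_{t+1}=T_{\omega_t}(A_t)$. If $\dim_H(A_0\times A_0)<D$ almost surely, then
almost surely every $E_t$ is injective on $A_t$.
\item[(b)] Let $z_0$ be independent of $(\omega_s)_{s\geq0}$ and let
$D\geq n+1$. Almost surely, for every $t\geq2$, the state $z_t$ is the only
point of $\M$ that $E_t$ maps to $\mathbf y_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition on $A_{t-2}$ in (a) and on $z_{t-2}$ in (b). The block
$(\omega_{t-2},\dots,\omega_{t+D-3})$ keeps its density. Let $\mathcal S$
consist of the pairs of distinct points in $A_{t-2}\times A_{t-2}$, or in
$\{z_{t-2}\}\times\M$, respectively. Then $\dim_H\mathcal S<D$. By
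Theorem~\ref{ThmRecord}(a), the words of length $D$ that fail to resolve some
pair in $\mathcal S$ form a Lebesgue null set. Now use (\ref{shift}).
\end{proof}

\subsection{Cross map}

\begin{theorem}\label{ThmCross}
Assume Condition~\ref{Cond}. For almost every $\omega$ and all $t$, the cross
map
\begin{equation}\label{cross}
\Phi_t=E^X_t\circ\Pi_X\circ E_t^{-1}:\mathcal N_{Y,t}\to\mathcal N_{X,t}
\end{equation}
is a smooth surjective submersion, and $\mathbf x_t=\Phi_t(\mathbf y_t)$
along every orbit of (\ref{coupled}).

If the noise has bounded densities, there are $C,\gamma>0$ such that
$\mathbb P(\operatorname{Lip}\Phi_t>r)\leq Cr^{-\gamma}$ for all $t$ and
$r>0$. Moreover, almost surely there is $c(\omega)>0$ such that any two orbits
with noise $\omega$ satisfy, for all $t$,
\begin{equation}\label{tempered}
c(\omega)(1+|t|)^{-2/\gamma}\dist(z_t,z_t')\leq|\mathbf y_t-\mathbf y_t'|
\leq C\dist(z_t,z_t').
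\end{equation}
\end{theorem}

\begin{proof}
The first claim holds because $E_t$ and $E^X_t$ are embeddings. Their
Lipschitz constants are bounded uniformly in the noise, so
$\operatorname{Lip}\Phi_t\leq C/\lo(E_t)$. Theorem~\ref{ThmFull}(c) gives the
tail bound. It also shows that the events $\lo(E_t)<(1+|t|)^{-2/\gamma}$ have
summable probabilities. By the Borel--Cantelli lemma only finitely many of
them occur. Since every $\lo(E_t)$ is positive, (\ref{tempered}) follows.
\end{proof}

The exceptional set of noise sequences does not depend on the states. The
result also gives a generic statement in the $C^1$ class used in \cite{ADKL}.

\begin{proposition}\label{PropC1}
Fix a diffuse noise, $d\geq2n_X+1$ and $D\geq2n+1$. Consider the $C^1$
quadruples $(f,g,\varphi_X,\varphi_Y)$ with $D_af_a(x)\neq0$ for all $a$ and
$x$. For a residual set of them, $E_0$ and $E_0^X$ are embeddings for an open
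dense set of noise sequences of probability one. For these sequences $\Phi_0$
is defined for all states.
\end{proposition}

\begin{proof}
Smooth quadruples with $\varphi_Y$ a Morse function are dense. By
Theorem~\ref{ThmCodim}, so are smooth quadruples with $g$ and $\varphi_X$
separating. The two delay maps depend on a finite noise word. Let
$\mathcal U_j$ be the set of quadruples for which both are embeddings on some
compact set of words that is $1/j$-dense and has probability greater than
$1-1/j$. This set is $C^1$-open. By Theorem~\ref{ThmFull} it contains the
separating quadruples. So $\bigcap_j\mathcal U_j$ is residual and has the
stated property.
\end{proof}

\subsection{Synchronization map}

Given $\omega$, an \textit{invariant family} is a sequence of nonempty compact
sets $A_t\subset\M$ with $A_{t+1}=T_{\omega_t}(A_t)$.

\begin{definition}
The responder is \emph{synchronized} to the driver on $(A_t)$ if there are
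continuous maps $h_t:\Pi_X(A_t)\to\M_Y$ such that $y=h_t(x)$ for all
$(x,y)\in A_t$ and all $t$.
\end{definition}

When $\Pi_X(A_t)=\M_X$, the $h_t$ are synchronization maps in the sense of
\cite[Section 5.3]{ADKL}. The noiseless criterion now carries over.

\begin{theorem}\label{ThmSync}
Assume Condition~\ref{Cond}. For almost every $\omega$ and every invariant
family $(A_t)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The responder is synchronized to the driver on $(A_t)$.
\item[(ii)] Each $\Phi_t$ is injective on $E_t(A_t)$.
\item[(iii)] There are maps $H_t$ on $E^X_t(\Pi_X(A_t))$ with
$\mathbf y_t=H_t(\mathbf x_t)$ along all orbits in $(A_t)$.
\end{enumerate}
In this case $H_t$ is the inverse of $\Phi_t|_{E_t(A_t)}$, and
\begin{equation}\label{hH}
H_t=E_t\circ(\mathrm{id},h_t)\circ(E^X_t)^{-1},\qquad
h_t=\Pi_Y\circ E_t^{-1}\circ H_t\circ E^X_t.
\end{equation}
Hence $H_t$ is continuous. It is H\"older with a given exponent in $(0,1]$ if
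and only if $h_t$ is.
\end{theorem}

\begin{proof}
Take $\omega$ such that all $E_t$ and $E^X_t$ are embeddings. By
(\ref{cross}), each of (ii) and (iii) says that $\Pi_X$ is injective on every
$A_t$. As $A_t$ is compact, the inverse of $\Pi_X|_{A_t}$ is then continuous.
It has the form $(\mathrm{id},h_t)$, which gives (i). Conversely, (i) implies
this injectivity. Formulas (\ref{hH}) follow from (\ref{cross}). The last
claim holds because embeddings of compact manifolds are bi-Lipschitz.
\end{proof}

\begin{remark}
For noise with bounded densities, (\ref{tempered}) shows that almost surely,
for all pairs of distinct orbits,
\[
\limsup_{t\to\infty}\frac1t\log|\mathbf y_t-\mathbf y_t'|
=\limsup_{t\to\infty}\frac1t\log\dist(z_t,z_t').
\]
So the exponential rate at which two responses to the same driver orbit
converge can be read from their scalar observations.
\end{remark}

\subsection{Cross maps of higher period for unknown noise}

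The maps $\Phi_t$ depend on the noise values, which are usually not recorded.
Amig\'o et al.\ \cite{ADKL} introduced cross maps of period $K$, which take
$K$ consecutive delay vectors as input. We show that, for small scalar noise,
such an input can largely replace knowledge of the noise.

Let $p=1$ and $\omega_t=\varepsilon\xi_t$. The $\xi_t\in[-1,1]$ are
uncorrelated, with mean $0$ and variance $\sigma^2$. Let
$\dot\psi=\partial_a\psi_a|_{a=0}$, with $\psi$ from (\ref{psi}). In this
subsection we replace Condition~\ref{Cond} by the following one.

\begin{condition}\label{CondSmall}
The noiseless delay map $E_{(0,\dots,0)}:\M\to\R^D$ is an embedding, and
$\dot\psi\neq0$ almost everywhere on $\M$.
\end{condition}

The first requirement is open, and it is generic for $D\geq2n+1$ by
Theorem~\ref{ThmTS}. The second can be met by an arbitrarily small change of
$g$ if $\varphi_Y$ is nowhere flat and $\partial_af_a(x)|_{a=0}$ never
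vanishes. To see this, perturb $g$ as in the proof of
Theorem~\ref{ThmCodim}, with $P$ affine. At a fixed point $(x,y)$ we get
\[
\partial_a\Psi_a|_{a=0}=D\chi\bigl((g+P)(\zeta)\bigr)\,D(g+P)(\zeta)V,
\]
where $\zeta=(f_0(x),y)$ and $V=(\partial_af_a(x)|_{a=0},0)\neq0$. The linear
map $P\mapsto(P(\zeta),DP\,V)$ is onto. Also, $D\chi$ vanishes only on a null
set, since its zeros lie in countably many hypersurfaces, as in
(\ref{regular}). So the expression is nonzero for almost every small $P$, and
Fubini's theorem gives the claim.

The vectors $\mathbf y_0,\dots,\mathbf y_{K-1}$ consist of $N=K+D-1$
observations. Write these as $S(z_0,w)\in\R^N$, where
$w=(\omega_0,\dots,\omega_{N-3})$. Let $(\hat z_0,\hat w)$ minimize the
Euclidean norm $|\hat w|$ over the compact set of pairs with
$S(\hat z_0,\hat w)=S(z_0,w)$. We make a Borel choice among the minimizers.
Let $(\hat z_t)$ be the orbit of $\hat z_0$ with noise $\hat w$. It is a
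function of $\mathbf y_0,\dots,\mathbf y_{K-1}$ alone. Its driver component is
our cross map of period $K$.

\begin{theorem}\label{ThmBlind}
Assume Condition~\ref{CondSmall}. There is a constant $C$ such that, for
almost every $z_0$ and every $K\geq1$, as $\varepsilon\to0$,
\begin{align}
\mathbb E|\hat w-w|^2&=(n-2)\sigma^2\varepsilon^2+O(\varepsilon^3),
\label{noiseerr}\\
\frac1K\sum_{t=0}^{K-1}\mathbb E\dist(\hat z_t,z_t)^2
&\leq\frac{C(n-2)\sigma^2\varepsilon^2}{K}+O(\varepsilon^3).\label{stateerr}
\end{align}
The constants in the $O$-terms may depend on $z_0$ and $K$.
\end{theorem}

\begin{proof}
For all small words $u\in\Omega^{D-2}$ we have $\lo(E_u)\geq c$, and $E_u$ is
Lipschitz in $u$. So for small $u$ and $u'$, the equality
$E_u(z)=E_{u'}(z')$ implies $\dist(z,z')\leq C_0|u-u'|$. By minimality,
$|\hat w|\leq|w|\leq\sqrt N\varepsilon$. For small $\varepsilon$ we may
therefore apply this bound to each of the $K$ delay vectors. Each noise value
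enters at most $D-2$ of the corresponding words, so
\begin{equation}\label{sum}
\sum_{t=0}^{K-1}\dist(\hat z_t,z_t)^2\leq C_0^2(D-2)\,|\hat w-w|^2.
\end{equation}
Thus (\ref{stateerr}) follows from (\ref{noiseerr}). Also
$\dist(\hat z_0,z_0)=O(\varepsilon)$.

Diffeomorphisms preserve null sets, so almost every $z_0$ satisfies
$\dot\psi(T_0^tz_0)\neq0$ for all $t\in\mathbb Z$. Consider the record map of
length $N$ at the state $T_0^{-2}z_0$ and the zero word. Its Jacobian with
respect to the word is triangular, with these nonzero numbers on the diagonal.
By (\ref{shift}), with $N$ in place of $D$, the derivative $DS(z_0,0)$ is
surjective. Its kernel has dimension $n+(N-2)-N=n-2$. Since $D_zS(z_0,0)$ is
injective, the kernel projects isomorphically onto a subspace $W$ of the noise
space $\R^{N-2}$. Let $\Pi$ be the orthogonal projection onto $W$.

Expand $S(\hat z_0,\hat w)=S(z_0,w)$ at $(z_0,0)$ in a chart. This gives
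$DS(z_0,0)(\hat z_0-z_0,\hat w-w)=O(\varepsilon^2)$, and hence
\[
\hat w-w=\Pi(\hat w-w)+O(\varepsilon^2).
\]
Near $(z_0,0)$ the level sets of $S$ are manifolds. By minimality, $\hat w$ is
orthogonal to the projection of $\ker DS(\hat z_0,\hat w)$ to the noise space.
That subspace is within $O(\varepsilon)$ of $W$, so
$\Pi\hat w=O(\varepsilon^2)$. Therefore $\hat w-w=-\Pi w+O(\varepsilon^2)$,
uniformly in the $\xi_t$. Finally,
$\mathbb E|\Pi w|^2=\sigma^2\varepsilon^2\operatorname{tr}\Pi
=(n-2)\sigma^2\varepsilon^2$.
\end{proof}

The noise in the window has expected squared norm
$(K+D-3)\sigma^2\varepsilon^2$. By (\ref{noiseerr}), only
$(n-2)\sigma^2\varepsilon^2$ of it is left unresolved to leading order,
whatever the period.

\section{An example}\label{sec6}

Separation can be checked by hand. Let $\M_X=\M_Y=\R/2\pi\mathbb Z$, let $f_0$
and $g_0$ be any smooth circle diffeomorphisms, and put
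\[
f_a(x)=f_0(x)+\varepsilon a,\qquad g(x,y)=g_0(y)+\lambda\Gamma(x),\qquad
\Gamma(x)=\sin x+\sin2x.
\]
Take $\varphi_X=\varphi_Y=\cos$.

\begin{proposition}
For every noise amplitude $\varepsilon>0$ and every coupling strength
$\lambda\neq0$, both $g$ and $\varphi_X$ are separating. So, for diffuse
noise, Theorems~\ref{ThmCross} and~\ref{ThmSync} hold with $d=3$ and $D=5$.
\end{proposition}

\begin{proof}
Use the coordinates $\theta=f_0(x)$ and $s=g_0(y)$. The function
$\cos(\theta+\varepsilon a)$ and its first $a$-derivative embed the circle, so
$\varphi_X$ is separating.

The function $\Psi_a=\cos(s+\lambda\Gamma(\theta+\varepsilon a))$ is analytic
in $a\in\R$. So $\Delta\Psi_a(q)$ has infinite order somewhere only if it
vanishes for all real $a$. For a pair $(\theta,s),(\theta',s')$, this forces
\[
s'+\lambda\Gamma(\theta'+u)=\pm\bigl(s+\lambda\Gamma(\theta+u)\bigr)
\pmod{2\pi}\qquad\text{for all }u\in\R,
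\]
with a fixed sign. The Fourier coefficients give $e^{i\theta'}=\pm e^{i\theta}$
and $e^{2i\theta'}=\pm e^{2i\theta}$, with that same sign. Hence the sign is
$+$ and the two points coincide. For a tangent vector $(v_\theta,v_s)$ we get
\[
\sin\bigl(s+\lambda\Gamma(\theta+u)\bigr)
\bigl(v_s+\lambda\Gamma'(\theta+u)v_\theta\bigr)=0\qquad\text{for all }u.
\]
The first factor is not identically zero and $\Gamma'$ is not constant. So
$v_\theta=v_s=0$.
\end{proof}

The noise is essential here. Let $f_0$ be the identity, let $g_0$ have a
hyperbolic fixed point, and let $\lambda$ be small. Then $g(x,\cdot)$ has a
fixed point $y^*(x)$ that depends continuously on $x$. For $\varepsilon=0$,
all observations along the orbit of $(x,y^*(x))$ equal $\varphi_Y(y^*(x))$. A
continuous real function on the circle is not injective, so no number of
delays determines $x$. This failure persists under small perturbations of $g$
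and $\varphi_Y$. Diffuse noise of any positive amplitude removes it.

\section{Conclusion}\label{sec7}

The contributions of this paper are the following.

(1) \textit{A cross map for all driver states.} For a separating coupling and
diffuse noise, $2n+1$ scalar observations of the responder almost surely embed
the joint state space (Theorems~\ref{ThmFull} and~\ref{ThmCross}). This
removes the restriction to generic driver states in \cite{ADKL}, also in the
$C^1$ class (Proposition~\ref{PropC1}).

(2) \textit{Infinite codimension in place of genericity.} The driver and the
observation function of the responder need only be nowhere flat. The
exceptional couplings are then absent from an open dense set of families with
any finite number of parameters (Theorem~\ref{ThmCodim}).

(3) \textit{Sharp and quantitative bounds.} The number of delays and the
codimension of the exceptional noise are optimal (Theorem~\ref{ThmSharp}).
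For noise with bounded densities, the Lipschitz constant of the cross map has
a polynomial tail. We did not optimize its exponent.

(4) \textit{Synchronization and unknown noise.} Synchronization with a noisy
driver is equivalent to the invertibility of the cross map
(Theorem~\ref{ThmSync}). For small scalar noise, a cross map of period $K$
that does not use the noise values has a leading error of order at most
$\sigma^2\varepsilon^2/K$ (Theorem~\ref{ThmBlind}).

The almost sure embedding results do not cover noise with atoms, and
separation is a condition on $C^\infty$ systems. The exact maps depend on the
noise values, as in \cite{ADKL}. Theorem~\ref{ThmBlind} avoids this dependence
only asymptotically, on average over the window, and for known equations of
motion.

\end{document}
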